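\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\res}[1]{{\downarrow}_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{A short proof of the recognition theorem for permutation modules over $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group, $N$ a normal subgroup and $R$ a complete discrete valuation ring in mixed characteristic. Estanislau has characterized the $RG$-permutation modules by their restriction to $N$ and three associated $R[G/N]$-modules. We prove his theorem by a short induction on $|G|$. The argument does not assume Weiss' Theorem, and proves it as a special case.

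\medskip
\noindent\textbf{keywords}: finite $p$-groups, permutation modules, lattices, Weiss' Theorem
\end{abstract}

\section{Introduction}

Fix a prime $p$, a finite $p$-group $G$ and a complete discrete valuation ring $R$ of characteristic $0$ whose residue field has characteristic $p$. All modules are finitely generated. An $RG$-\emph{lattice} is an $RG$-module that is free over $R$. For a quotient ring $A$ of $R$, an $AG$-\emph{permutation module} is an $AG$-module with a $G$-stable $A$-basis. Given a normal subgroup $N\lhd G$ and an $RG$-module $U$, we write $U\res{N}$ for the restriction, $U^N$ for the invariants and $U_N=U/I_NU$ for the coinvariants, where $I_N$ is the augmentation ideal of $RN$.

The classical way to recognize a permutation module is the following theorem. Weiss proved it for $R=\Z_p$ \cite[Theorem 2]{Weiss} and later for finite extensions of $\Z_p$ (see \cite[Appendix 1]{Puig}). For general $R$ it is due to MacQuarrie, Symonds and Zalesskii \cite[Theorem 1.2]{MSZ}.

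\begin{theorem}[Weiss' Theorem]\label{weiss}
Let $U$ be an $RG$-lattice and $N\lhd G$. If $U\res{N}$ is free and $U^N$ is an $R[G/N]$-permutation module, then $U$ is an $RG$-permutation module.
\end{theorem}

Freeness over $N$ is not a necessary condition. MacQuarrie and Zalesskii found necessary and sufficient conditions when $R=\Z_p$ and $|N|=p$ \cite[Theorem 2]{MZ}, and Estanislau \cite{Est} removed both restrictions. His statement uses two further notions.

\begin{defn}
An $RG$-module $V$ is $G$-\emph{coflasque} if $H^1(L,V)=0$ for all $L\leqslant G$. It is an $RG$-\emph{permutation block module} if it is a finite direct sum of $(R/p^iR)G$-permutation modules, where $i$ may vary from summand to summand.
\end{defn}

\begin{theorem}[{\cite[Theorem 2]{Est}}]\label{main}
Let $N\lhd G$. An $RG$-lattice $U$ is an $RG$-permutation module if and only if
\begin{enumerate}
\item $U\res{N}$ is an $RN$-permutation module,
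\item $U^N$ is $G/N$-coflasque and $U_N$ is an $R[G/N]$-permutation module, and
\item $(U/U^N)_N$ is an $R[G/N]$-permutation block module.
\end{enumerate}
\end{theorem}

The proof in \cite{Est} descends a chain of normal subgroups $M\leqslant N$. At each stage it filters the reduction of $U_M$ by the orders of stabilizers, shows through a series of exchange arguments that the filtration splits, and appeals to Theorem \ref{weiss}.

The proof given here needs neither these filtrations nor Theorem \ref{weiss}. Its idea is to let $N$ vary and to restrict to subgroups \emph{containing} $N$. In a minimal counterexample, $G$ must act trivially on $U_N$, since otherwise $U$ is a summand of a module induced from a smaller group. This allows us to replace $N$ by a central subgroup of order $p$ over which $U$ is free. A short computation in the local ring $\End_{RG}(U)$ then shows that $G$ does not act faithfully, which contradicts minimality.

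\subsubsection*{Sources of the ideas}
Lemma \ref{basis} refines the way conditions 2 and 3 are used in \cite{MZ} and \cite{Est} to separate the summand on which $N$ acts trivially. Lemma \ref{summand} is a variant of the detection of Scott summands by pairings of fixed points (cf.\ \cite{Green,Broue}), and its first application uses the two maps from Higman's criterion for relative projectivity. Passing to a central subgroup of order $p$ and working over $\Z[\zeta]$ modulo $\zeta-1$ is Weiss' idea. Step 3 below corresponds to the easiest case of his theorem on generalized permutation lattices \cite{Weiss}, that in which the reduction has trivial action. For other treatments of the free case, see \cite{MSZ,Puig,Rogg}.

\section{Preliminaries}

Let $\pi$ be a prime element of $R$. We use the following textbook facts (see \cite{Benson,CR}).
\begin{itemize}
\item The ring $RG$ is local, with maximal ideal $\pi RG+I_G$. Indecomposable $RG$-modules have local endomorphism rings, and the Krull--Schmidt Theorem holds. The modules $R[G/L]$ and $(R/p^iR)[G/L]$, $i\geq1$, are cyclic and hence indecomposable. So direct summands of permutation (block) modules are permutation (block) modules.
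\item By Shapiro's Lemma, $RG$-permutation modules are coflasque, and $\Ext^1_{RG}(P,V)=0$ whenever $P$ is an $RG$-permutation module and $V$ is coflasque.
\end{itemize}

Call an $RG$-lattice $N$-\emph{admissible} if it satisfies conditions 1--3 of Theorem \ref{main}. This property passes to direct summands, and to the restriction to any subgroup containing $N$.

Suppose that an $RG$-lattice $V$ has an $N$-stable basis $X$, and let $\varphi:V\to V_N$ be the projection. For an $N$-orbit $O\subseteq X$, let $\widehat O$ be the sum of its elements and $[O]$ their common image in $V_N$. The $\widehat O$ form a basis of $V^N$, the $[O]$ form a basis of $V_N$, and
\begin{equation}\label{orbit}
\varphi(\widehat O)=|O|\,[O].
\end{equation}
In particular $\varphi$ is injective on $V^N$, and $(V/V^N)_N=V_N/\varphi(V^N)\cong\bigoplus_O R/|O|R$.

\begin{lemma}\label{easy}
Let $V$ be an $RG$-lattice such that $V\res{N}$ is a permutation module. Each of the following implies that $V$ is $N$-admissible:
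\begin{enumerate}
\item[(a)] $V$ is an $RG$-permutation module;
\item[(b)] $G$ acts trivially on one of $V^N$ and $V_N$ (it then acts trivially on both);
\item[(c)] $V\res{N}$ is free and one of $V^N$ and $V_N$ is a permutation module.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), choose $X$ to be $G$-stable. In case (b), $G$ acts trivially on both lattices because $|N|V_N\subseteq\varphi(V^N)\subseteq V_N$. In either case $G$ permutes the $\widehat O$ and the $[O]$, preserving $|O|$, so conditions 2 and 3 follow from \eqref{orbit}. In case (c), $\varphi(V^N)=|N|V_N$, so that $V^N\cong V_N$ and $(V/V^N)_N=V_N/|N|V_N$.
\end{proof}

Next we show that admissibility gives an equivariant version of \eqref{orbit}.

\begin{lemma}\label{basis}
If $U$ is $N$-admissible, then $U_N$ has a $G$-stable basis $Y$ such that $\varphi(U^N)=\bigoplus_{y\in Y}Rn_yy$, where each $n_y$ is a power of $p$.
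\end{lemma}

\begin{proof}
We work with $R[G/N]$-modules. Write $C=(U/U^N)_N$ as $\bigoplus_{i\geq1}P_i/p^iP_i$ with permutation lattices $P_i$, and put $P=\bigoplus_{i\geq1}P_i$. The projections $\rho:U_N\to C$ and $\psi:P\to C$ have coflasque kernels, namely $\varphi(U^N)\cong U^N$ and $\bigoplus p^iP_i\cong P$. As $P$ and $U_N$ are permutation modules, there are homomorphisms $\sigma:P\to U_N$ and $\tau:U_N\to P$ with $\rho\sigma=\psi$ and $\psi\tau=\rho$. Then $(1-\tau\sigma)P\subseteq\Ker\psi\subseteq pP$, so $\tau\sigma$ is an automorphism. Hence $U_N=P_0\oplus\sigma(P)$, where $P_0=\Ker\tau$ is a permutation module. Since $\rho(P_0)=0$ and $\rho\sigma=\psi$,
\[
\varphi(U^N)=\Ker\rho=P_0\oplus\bigoplus_{i\geq1}p^i\sigma(P_i).
\]
Take for $Y$ a union of $G$-stable bases of $P_0$ and of the $\sigma(P_i)$.
\end{proof}

\begin{lemma}\label{summand}
Let $U$ be an indecomposable $RG$-lattice and let
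\[
P\xrightarrow{\ \alpha\ }U\xrightarrow{\ \beta\ }Q\xrightarrow{\ b\ }R
\]
be $RG$-homomorphisms, where $P$ and $Q$ are permutation modules and $R$ has trivial action. Let $a\in P^G$ and put $q=b\beta\alpha(a)$. If
\[
q\neq0,\qquad a\in qP+I_GP,\qquad b(Q^G)\subseteq qR,
\]
then $U$ is a permutation module.
\end{lemma}

\begin{proof}
Split $P$ and $Q$ along the $G$-orbits $X$ and $Y$ of their permutation bases, and let $\varepsilon_X:RX\to R$ and $\varepsilon_Y:RY\to R$ be the augmentations. Then $a=\sum_X r_X\widehat X$ and $b=\sum_Y s_Y\varepsilon_Y$ with $r_X,s_Y\in R$, and the hypotheses say that $r_X|X|$ and $s_Y|Y|$ lie in $qR$.

Now $q$ is the sum over all pairs $(X,Y)$ of the terms $r_Xs_Y\,\varepsilon_Yf(\widehat X)$, where $f:RX\to U\to RY$ is the corresponding component of $\beta\alpha$. Fix a pair whose term is not in $\pi qR$. By transitivity, $\varepsilon_Yf=c\,\varepsilon_X$ and $f(\widehat X)=d\,\widehat Y$ for some $c,d\in R$, so
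\[
\varepsilon_Yf(\widehat X)=c|X|=d|Y|.
\]
The chosen term therefore lies in both $cqR$ and $dqR$, which forces $c$ and $d$ to be units. As $|X|$ and $|Y|$ are powers of $p$, they are equal. As $c$ is a unit, $f$ is surjective by Nakayama's Lemma, and hence bijective. Thus $RX$ is a direct summand of $U$, and $U\cong RX$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Lemma \ref{easy}(a). For sufficiency, choose a counterexample $(G,N,U)$ with $|G|$ minimal: $U$ is $N$-admissible but is not a permutation module. Passing to a summand, we may assume that $U$ is indecomposable. We have $N\neq1$, since otherwise $U=U_N$. Fix a subgroup $Z=\langle z\rangle\leqslant N$ of order $p$ that is central in $G$.

\medskip
\noindent\textbf{Step 1.} \emph{If $U$ is $M$-admissible for some $M\lhd G$, then $G$ acts trivially on $U_M$.}

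Let $\varphi:U\to U_M$ be the projection and let $Y$ be the basis of $U_M$ given by Lemma \ref{basis}. Suppose that some $y\in Y$ has stabilizer $L\neq G$. Then $L\geqslant M$ and $U\res{L}$ is $M$-admissible, so it is a permutation module by minimality. Hence so is $P=RG\otimes_{RL}U$.

Put $n=n_y$. Let $u\in U^M$ satisfy $\varphi(u)=ny$, and let $\lambda(v)$ be the coefficient of $y$ in $\varphi(v)$, for $v\in U$. Both $u$ and $\lambda$ are $L$-invariant (for $u$, because $\varphi$ is injective on $U^M$). Moreover
\[
u\in nU+I_MU,\qquad \lambda(U^M)\subseteq nR .
\]
Let $T$ be a left transversal of $L$ in $G$. We apply Lemma \ref{summand} with $Q=P$ and
\[
\alpha(g\otimes v)=gv,\qquad \beta(v)=\sum_{t\in T}t\otimes t^{-1}v,\qquad b(g\otimes v)=\lambda(v),\qquad a=\sum_{t\in T}t\otimes u .
\]
Only the terms with $s=t$ contribute to $q=\sum_{s,t\in T}\lambda(s^{-1}tu)$, so $q=n|T|$. Modulo $I_GP$ we have $a\equiv|T|(1\otimes u)$, whence $a\in qP+I_GP$. Finally, an element of $P^G$ has the form $\sum_t t\otimes v$ with $v\in U^L\subseteq U^M$, and $b$ sends it to $|T|\lambda(v)\in qR$. So $U$ is a permutation module, a contradiction.

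\medskip
\noindent\textbf{Step 2.} \emph{$U\res{Z}$ is free, and $G$ acts trivially on $U_Z$.}

By Step 1, $G$ acts trivially on $U_N$, and hence on $U^N$. Let $X$ be an $N$-stable basis of $U$. The lattices $U^Z$ and $U_Z$ have $N$-stable bases indexed by the $Z$-orbits in $X$, and $(U^Z)^N=U^N$ and $(U_Z)_N=U_N$. By Lemma \ref{easy}(b), both are $N/Z$-admissible $R[G/Z]$-lattices. By minimality, both are permutation modules.

Suppose that $Z$ fixes some $x\in X$, and hence every point of its $N$-orbit $O$. We apply Lemma \ref{summand} to the natural maps
\[
U^Z\longrightarrow U\longrightarrow U_Z ,
\]
taking $a=\widehat O\in U^N=U^G$, and taking for $b$ the projection $U_Z\to U_N$ followed by the coefficient of $[O]$. This $b$ is $G$-invariant because $G$ acts trivially on $U_N$. We have $q=|O|$ and $a\equiv qx$ modulo $I_NU^Z$. Also $(U_Z)^N$ is spanned by the $N$-orbit sums of the basis of $U_Z$, and $b$ takes the value $q$ on the image of $\widehat O$ and $0$ on the other orbit sums. So again $U$ is a permutation module, a contradiction.

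Therefore $U\res{Z}$ is free. By Lemma \ref{easy}(c), $U$ is $Z$-admissible, and Step 1 applies with $M=Z$.

\medskip
\noindent\textbf{Step 3.} \emph{Some non-identity element of $G$ acts trivially on $U$.}

Put $W=(z-1)U$. Step 2 gives $W\neq0$ and $(g-1)U\subseteq W$ for all $g\in G$. By \eqref{orbit}, $W\cap U^Z=0$, so $z-1$ is injective on $W$. Since $1+z+\dots+z^{p-1}$ annihilates $W$, we may regard $W$ as a $\Z[\zeta]$-module, where the primitive $p$th root of unity $\zeta$ acts as $z$. In particular $W_Z=W/(z-1)W$ is annihilated by $p$. It is non-zero by Nakayama's Lemma.

For $g,h\in G$ we have $(g-1)(h-1)U\subseteq(g-1)(z-1)U\subseteq(z-1)W$. Hence $g\mapsto g-1$ defines a group homomorphism from $G$ to the $\F_p$-vector space $\Hom_R(U,W_Z)$, and it does not vanish on $z$. So some homomorphism $G\to\F_p$ does not vanish on $z$, and $G=Z\times H$ with $H$ its kernel. Here $H\neq1$, because $U\res{Z}$ is a permutation module. Choose an element $g$ of order $p$ in the centre of $H$. It is central in $G$.

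As $U$ is $RZ$-free and $(g-1)U\subseteq(z-1)U$, there is $\theta\in\End_{RZ}(U)$ with $g-1=(z-1)\theta$ on $U$. Let $h\in G$. The map $h\theta-\theta h$ has image in $U^Z$, because $h$ commutes with $(z-1)\theta=g-1$. It also has image in $W$, because $h$ acts trivially on $U_Z$. It is therefore zero, and $\theta$ lies in the local ring $\End_{RG}(U)$. For $0\leq j<p$, put
\[
\theta_j=\theta-\sum_{0\leq i<j}z^i,\qquad\text{so that}\qquad g-z^j=(z-1)\theta_j\ \text{ on }U .
\]
For $j\neq k$, the difference $\theta_j-\theta_k$ is given by an element of $RZ$ with augmentation $k-j$, so it is a unit. Thus at most one of the commuting endomorphisms $\theta_j$ is a non-unit. On the $\Z[\zeta]$-module $W$ we have $\prod_j(g-z^j)=g^p-1=0$, which means that
\[
(z-1)^{p+1}\theta_0\theta_1\cdots\theta_{p-1}=0\quad\text{on }U.
\]
Cancelling units, we get $(z-1)^p(g-z^j)U=0$ for some $j$. But $(g-z^j)U\subseteq W$, where $z-1$ is injective. So $gz^{-j}\neq1$ acts trivially on $U$.

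\medskip
By Step 3, $U$ is a lattice for a proper quotient of $G$. By Step 2 and Lemma \ref{easy}(b), it is admissible with respect to the image of $Z$ in that quotient. By minimality it is a permutation module, and this contradiction completes the proof.
\end{proof}

\section{Consequences and counterexamples}

A lattice satisfying the hypotheses of Theorem \ref{weiss} is $N$-admissible by Lemma \ref{easy}(c). The argument above therefore also proves Weiss' Theorem, over every ring $R$ considered here.

No hypothesis of Theorem \ref{main} can simply be omitted. Counterexamples are given in \cite[Section 4]{Est} for condition 1, in \cite[Examples 1 and 2]{MZ} for the two parts of condition 2, and in \cite{MS} for condition 3.

\begin{thebibliography}{99}

\bibitem{Benson} D.~J. Benson, \emph{Representations and Cohomology I}, Cambridge University Press, 1995.

\bibitem{Broue} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, \emph{Proc. Amer. Math. Soc.} 93 (1985), 401--408.

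\bibitem{CR} C.~W. Curtis and I. Reiner, \emph{Methods of Representation Theory, Vol.~I}, Wiley, 1981.

\bibitem{Est} M. Estanislau, A recognition theorem for permutation modules over $p$-groups extending Weiss' Theorem, arXiv:2511.19710 (2025).

\bibitem{Green} J.~A. Green, Multiplicities, Scott modules and lower defect groups, \emph{J. London Math. Soc.} (2) 28 (1983), 282--292.

\bibitem{MS} J.~W. MacQuarrie and M. Stefano, Butler's method applied to $\Z_p[C_p\times C_p]$-permutation modules, arXiv:2206.13334 (2022).

\bibitem{MSZ} J.~W. MacQuarrie, P. Symonds and P.~A. Zalesskii, Infinitely generated pseudocompact modules for finite groups and Weiss' Theorem, \emph{Adv. Math.} 361 (2020), 106925.

\bibitem{MZ} J.~W. MacQuarrie and P.~A. Zalesskii, A characterization of permutation modules extending a theorem of Weiss, \emph{Doc. Math.} 25 (2020), 1159--1169.

\bibitem{Puig} L. Puig, \emph{On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks}, Birkh\"auser, 1999.

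\bibitem{Rogg} K.~W. Roggenkamp, Subgroup rigidity of $p$-adic group rings (Weiss arguments revisited), \emph{J. London Math. Soc.} (2) 46 (1992), 432--448.

\bibitem{Weiss} A. Weiss, Rigidity of $p$-adic $p$-torsion, \emph{Ann. of Math.} (2) 127 (1988), 317--332.

\end{thebibliography}
\end{document}
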